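# In-medium Energy Correlators to All Orders in Opacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one-loop medium modification of small-angle energy correlators for quark and gluon jets to all orders in opacity, at finite $N_c$ and finite momentum fraction, for an arbitrary density profile. The medium-induced anomalous dimensions were previously known at first order in opacity. Higher orders enter at the same power of the jet energy $E$, but we show that they cancel, through a sum rule that follows from analyticity in the energy. The entire $1/E$ term of the moment matrix, logarithm and constant, is then obtained in closed form. Multiple scattering corrects it only at order $(\hat qL^2/E)^2$, up to logarithms, however many scatterings occur. The lower scale of the logarithm is the screening mass. It is neither the broadening scale nor the measurement scale $E\theta$, so at this order the logarithm does not generate evolution in the angle. The first angle-dependent term is proportional to $\theta^2$, and we determine its coefficient, including the constant under the Coulomb logarithm, at any fixed opacity.

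## 1 Introduction

The flow of energy inside a jet records how its parent parton radiated while crossing nuclear matter. Energy correlators [1] resolve this flow in angle. In the vacuum their small-angle scaling is fixed by time-like anomalous dimensions [2], and modifications have now been measured in Pb-Pb and $p$-Pb collisions [3].

Ke, Meçaj and Vitev [4], building on Ref. [5], derived a medium-induced anomalous dimension matrix for these observables. They worked at first order in opacity and used the matrix to evolve the correlator from the scale $E\theta$ to the Landau–Pomeranchuk–Migdal (LPM) scale $\sqrt{2E/L}$, where $L$ is the medium length. Later accounts remain at this order and assume an opacity of order one [6]. The light-ray operator product expansion (OPE) instead predicts state-independent exponents and a $\theta^2$ correction, whose coefficient has been fitted [7] and studied with approximate splitting functions [8]. Color decoherence of vacuum-like emissions is a separate source of modified evolution, above the coherence angle [9].

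The underlying splitting functions are known to all orders in opacity as recursions or evolution equations [10–12], which can now be solved numerically with few approximations [13]. Less is known analytically about their moments. First-order dominance of the mean energy loss was observed numerically in Ref. [14]. Following Zakharov [15], Arnold [16] showed at leading-logarithmic accuracy that the multiple-scattering and single-scattering contributions to this quantity add up to the first-order formula.

In this work we trace that coincidence to an exact sum rule. It holds beyond the logarithm, and it controls every moment in every partonic channel. We obtain three results.

1. The matrix of Ref. [4] receives no correction from higher orders in opacity at order $1/E$. Neither does the constant that accompanies its logarithm. Both are given in Eq. (5.1), with an error bound that is uniform in the opacity.
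2. The logarithm ends at the screening mass, even in an opaque medium, and does not depend on $\theta$. This corrects the choice of lower scale in Ref. [4].
3. The leading non-contact term is also exact at first order in opacity. Eq. (4.1) gives it for all channels and profiles.

The sum rule is similar in spirit to those for the energy radiated in classical electrodynamics [17]. Our proof writes the screened interaction as a superposition of Gaussians, a representation also used in Ref. [18].

Section 2 sets up the calculation, and Section 3 derives the sum rule. Section 4 applies it to the correlator. Section 5 gives the anomalous dimensions and their scales, Section 6 discusses consequences, and Section 7 concludes. The technical estimates are proved in the appendices.

## 2 Framework for Energy Correlators in Nuclear Matter

We use the approximations of the analytic calculation in Ref. [4]. Partons are massless and collinear, they exchange Glauber gluons with independent scattering centers, and transverse momenta are integrated without kinematic or jet-cone cuts. We consider one splitting at fixed coupling, with $N_c\ge3$.

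### 2.1 Energy Correlators and Moments of the Splitting Spectrum

A parton $a$ of energy $E$ is produced at time $s=0$ and splits into $b$ and $c$, with momentum fractions $x$ and $\bar x=1-x$. The opening angle is $|\mathbf k|/M$, where $\mathbf k$ is the relative transverse momentum and $M=x\bar xE$. For $q\to qg$, $g\to gg$ and $g\to q\bar q$, the vacuum kernels are respectively

$$P(x)=C_F\frac{1+x^2}{\bar x},\qquad 2C_A\frac{(1-x\bar x)^2}{x\bar x},\qquad T_F(1-2x\bar x).$$

We write the medium-induced spectrum and its weighted integrals as

$$\frac{dN^{\rm med}}{dx\,d^2\mathbf k}=\frac{\alpha_sP(x)}{2\pi^2}\,\mathcal D(\mathbf k),\qquad \mathcal I[W;\theta]=\frac{\alpha_s}{2\pi^2}\int_0^1dx\,W(x)\int_{|\mathbf k|>M\theta}d^2\mathbf k\,\mathcal D(\mathbf k).\tag{2.1}$$

Let $\Sigma_i(\theta)$ be the cumulative $n$-point correlator, $n\ge2$, with all pairwise angles below $\theta$ and energies normalized to $E$. It probes the Mellin moment $N=n+1$. Unitarity fixes the virtual terms, so its medium correction is $\Delta\Sigma_i=\mathcal M_{qi}+\mathcal M_{gi}$, where

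$$\begin{aligned}\mathcal M_{qq}&=\mathcal I_{q\to qg}[(x^n-1)P], &\mathcal M_{gg}&=\tfrac12\mathcal I_{g\to gg}[(x^n+\bar x^n-1)P]-N_f\,\mathcal I_{g\to q\bar q}[P],\\ \mathcal M_{gq}&=\mathcal I_{q\to qg}[\bar x^nP], &\mathcal M_{qg}&=N_f\,\mathcal I_{g\to q\bar q}[(x^n+\bar x^n)P].\end{aligned}\tag{2.2}$$

All these weights are polynomials in $x$. The values at $\theta=0$ are the contact terms, and $d\Delta\Sigma_i/d\theta^2$ is the non-contact term. With the vacuum spectrum, $\mathcal D\to1/\mathbf k^2$, the same definitions give the usual anomalous dimensions through $d\mathcal M_{ji}/d\ln\theta^2=\alpha_s\gamma^{\rm vac}_{ji}/4\pi$.

### 2.2 The Medium and Its Scales

The color-weighted density $\rho(s)=\sum_Tg_s^2C_T\rho_T(s)/d_A$ may be any non-negative integrable function supported in $[0,L]$. With $\int_{\mathbf q}=\int d^2\mathbf q/(2\pi)^2$, the scattering rate per unit Casimir is $\int_{\mathbf q}\mathcal C$, where

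$$\mathcal C(\mathbf q,s)=4\pi\alpha_s\rho(s)\int_0^\infty d\tau\,\tau\,\varphi(\tau,s)\,e^{-\tau\mathbf q^2}.\tag{2.3}$$

We assume that $\varphi$ is non-negative and non-increasing in $\tau$, and that for two masses $m_0\le m_1$

$$1-m_1^2\tau\le\varphi\le\min\{1,\,1/(m_0^2\tau)\}.\tag{2.4}$$

We can then write $\varphi(\tau)={\rm Prob}(\tau_*>\tau)$ for a positive random variable $\tau_*$. Denoting its average by $\mathbb E$, we define the screening mass by

$$\ln m_{\rm eff}^2(s)=-\gamma_E-\mathbb E\ln\tau_*.\tag{2.5}$$

The kernel $1/(\mathbf q^2+m^2)^2$ of Ref. [4] has $\varphi=e^{-m^2\tau}$ and $m_{\rm eff}=m$. The hard-thermal-loop kernel $1/[\mathbf q^2(\mathbf q^2+m_D^2)]$ has $\varphi=\int_0^1dy\,e^{-ym_D^2\tau}$ and $m_{\rm eff}^2=m_D^2/e$.

Three dimensionless parameters appear:

$$\kappa=\frac1{2E}\int ds\,s\rho(s),\qquad\delta=\frac{m_1^2L}{E},\qquad\varepsilon=\frac{\alpha_sL}{E}\ln\frac1\delta\int ds\,\rho(s).\tag{2.6}$$

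Here $\kappa$ is the $\kappa^{\rm med}$ of Ref. [4], and $\varepsilon\sim\hat qL^2/E$. We take $\delta\le1/3$ and $\varepsilon\le1$. Unless stated otherwise, the constants in $\lesssim$ and $O(\cdot)$ depend only on $N_c$, $N_f$, $m_1/m_0$ and the weight $W$. In particular, they do not depend on the opacity.

### 2.3 Splitting Functions to All Orders in Opacity

The opacity series [12, 13] is generated by a Gaussian field $\mathcal A^e(\mathbf q,s)$ of variance $\mathcal C$, uncorrelated in time. The center-of-mass motion drops out once the total transverse momentum is integrated over. The parent's color rotation $U$ and the pair amplitude $\boldsymbol\psi$ then obey

$$\begin{aligned}i\partial_sU&=\int_{\mathbf q}\mathcal A^eT_a^e\,U,\\ i\partial_s\boldsymbol\psi(\mathbf k)&=\frac{\mathbf k^2}{2M}\boldsymbol\psi(\mathbf k)+\int_{\mathbf q}\mathcal A^e\big[T_b^e\boldsymbol\psi(\mathbf k-\bar x\mathbf q)+T_c^e\boldsymbol\psi(\mathbf k+x\mathbf q)\big]-\frac{\mathbf k}{2M}\mathsf tU,\end{aligned}\tag{2.7}$$

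with $U=1$ and $\boldsymbol\psi=0$ at $s=0$. The color vertex satisfies $\mathsf t^\dagger\mathsf t=1$ and $(T_b+T_c)\mathsf t=\mathsf tT_a$. Averaging over the field and the initial color,

$$\mathcal D=\Big\langle\Big|\boldsymbol\psi(\mathbf k,L)-\frac{\mathbf k}{\mathbf k^2}\mathsf tU(L)\Big|^2\Big\rangle-\frac1{\mathbf k^2}.\tag{2.8}$$

The integral over $\mathbf k$ is the BDMPS-Z formula [10], which we quote in the form of Ref. [11]:

$$\frac{dN^{\rm med}}{dx}=\alpha_sP\,{\rm Re}f,\qquad f=\frac1{M^2}\int_{0<s_1<s_2}\!\!ds_1ds_2\,\nabla_{\mathbf r_1}\!\cdot\!\nabla_{\mathbf r_2}(G-G_{\rm vac})\Big|_{\mathbf r_1=\mathbf r_2=0}.\tag{2.9}$$

Here $G(s_2,\mathbf r_2;s_1,\mathbf r_1)$ is the propagator of $\mathbf p^2/2M-iv_x$, and $M$ is understood as $M+i0$. With $u=\mathbf r^2$,

$$v_x(u,s)=\sum_{l=1}^3c_l\,\sigma(\lambda_lu,s),\qquad\sigma=\int_{\mathbf q}\mathcal C\,(1-e^{i\mathbf q\cdot\mathbf r})=\alpha_s\rho\int_0^\infty d\tau\,\varphi\,(1-e^{-u/4\tau}).\tag{2.10}$$

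The coefficients are $\lambda_l=(1,x^2,\bar x^2)$ and $2c_l=(C_b+C_c-C_a,\ C_a+C_c-C_b,\ C_a+C_b-C_c)$. We also need

$$C_{\rm eff}(x)=\sum_lc_l\lambda_l=C_b\bar x+C_cx-C_ax\bar x.\tag{2.11}$$

## 3 A Dispersive Sum Rule for the Opacity Expansion

The $j$-th order in opacity contributes to the moments through the endpoint region $x\bar x\sim\delta$. For opacity $\nu$ its natural size is $\alpha_s\nu^j\delta$, which is the same power of $E$ as the first order. Power counting alone therefore cannot justify truncating the series.

### 3.1 Continuation to Complex Energy

We insert $G-G_{\rm vac}=-G_{\rm vac}\,v\,G$ into Eq. (2.9) and integrate over the emission times, as is done in numerical treatments [19]. Let $\Omega=-iM$ and define $\chi$ by

$$\int_0^sds_1\nabla_{\mathbf r_1}G(s,\mathbf r;s_1,\mathbf r_1)\Big|_{\mathbf r_1=0}=\frac{\Omega}{\pi}\frac{\mathbf r}{\mathbf r^2}\,\chi(u,s).$$

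The free propagator gives $\chi_{\rm vac}=e^{-\Omega u/2s}$. The free $s_2$ integral gives the same expression with $\chi=1$. Since $\nabla^2(\mathbf r\chi/\mathbf r^2)=4u\,\partial_u^2\chi\;\mathbf r/\mathbf r^2$, the variable $z=\Omega u$ brings the problem to the form

$$f(M;v)=\frac1\pi\int_0^Lds\int_0^\infty\frac{dz}z\,v(z/\Omega,s)\,\chi(z,s),\qquad\partial_s\chi=2z\,\partial_z^2\chi-v(z/\Omega,s)\,\chi,\tag{3.1}$$

with $\chi(0,s)=1$ and $\chi(z,0)=0$. For $\Omega>0$ the change of variable is only a rescaling.

The potential (2.10) is analytic for ${\rm Re}\,u>0$. Appendix A shows that ${\rm Re}\,v_x\ge0$ for ${\rm Re}\,u\ge0$, even though one of the $c_l$ can be negative. The operator $2z\partial_z^2$ generates the squared Bessel process $Z_t$ of dimension zero [20], which is absorbed at the origin and satisfies

$$\mathbb E_z\,e^{-\lambda Z_t}=\exp\Big(-\frac{\lambda z}{1+2\lambda t}\Big).\tag{3.2}$$

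If $t_0$ is the absorption time, the Feynman–Kac formula gives

$$\chi(z,s)=\mathbb E_z\Big[\Theta(s-t_0)\,e^{-\int_0^{t_0}dt\,v(Z_t/\Omega,\,s-t)}\Big],\qquad|\chi|\le\chi_{\rm vac}=e^{-z/2s}.\tag{3.3}$$

Eq. (3.1) is therefore absolutely convergent, analytic for ${\rm Im}\,M>0$, and continuous up to the real axis away from $M=0$. Eq. (2.9) is also analytic for ${\rm Im}\,M>0$, where the kinetic term is damping. The two agree on the imaginary axis, so Eq. (3.1) holds at physical energies.

### 3.2 The Sum Rule

Write $f=f^{(1)}+\mathcal R$, where $f^{(1)}$ is Eq. (3.1) with $\chi\to\chi_{\rm vac}$. The remainder $\mathcal R$ is the sum of all orders in opacity beyond the first. Define

$$\Lambda_M=1+\ln\Big(1+\frac{|M|}{m_0^2L}\Big),\qquad\varepsilon_M=\frac{\alpha_sL\Lambda_M}{|M|}\int ds\,\rho.$$

Appendix A proves that, for ${\rm Im}\,M\ge0$,

$$|\mathcal R(M;v_x)|\lesssim\varepsilon_M^2,\qquad|\mathcal R(M;v_x)|\lesssim\frac{\alpha_s}{m_0}\sqrt{\frac L{|M|}}\int ds\,\rho,\tag{3.4}$$

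$$|\mathcal R(M;v_x)-\mathcal R(M;v_0)|\lesssim x\,\varepsilon_M^2\qquad(x\le\tfrac12).\tag{3.5}$$

Now hold the potential fixed, integrate $\mathcal R$ along the real $M$ axis, and close the contour in the upper half-plane. The first bound in Eq. (3.4) removes the large arc, and the second removes the small arc at the origin. Because $\mathcal R$ is real on the imaginary axis, $\mathcal R(-M)=\mathcal R(M)^*$ for real $M$. Hence

$$\boxed{\ \int_0^\infty dM\;{\rm Re}\,\mathcal R(M;v)=0.\ }\tag{3.6}$$

For a soft gluon, $M$ is the gluon energy $\omega$ and ${\rm Re}f\propto\omega\,dN/d\omega$. Multiple scattering thus redistributes the radiated energy in $\omega$ without changing its total. For a soft quark, Eq. (3.6) makes the same statement about the flavor-conversion probability.

**A check at second order.** Take two Gaussian centers, $1-e^{-a_iu}$, at times $s_1<s_2$. Eqs. (3.1) and (3.2) give

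$$\pi\mathcal R=\ln\Big[1+\frac{2a_2(s_2-s_1)}\Omega+\frac{2a_2s_1}{\Omega+2a_1s_1}\Big]-\ln\Big[1+\frac{2a_2s_2}\Omega\Big]=\ln\frac{(\Omega+p_1)(\Omega+p_2)}{(\Omega+2a_1s_1)(\Omega+2a_2s_2)},$$

where $p_{1,2}>0$ and $p_1+p_2=2a_1s_1+2a_2s_2$. Since $\int_0^\infty dM\ln|1+ip/M|=\pi p/2$, the integral vanishes as required.

## 4 Medium-Modified Energy Correlator at One Loop

### 4.1 Non-Contact Energy Correlator to All Orders in Opacity

In this subsection we use the kernel $1/(\mathbf q^2+m^2)^2$, with $m_0\le m(s)\le m_1$. All orders in opacity are summed, but here the error constant may depend on $\nu=\alpha_s\int ds\,\rho/m^2$. For any bounded weight and $\theta^2EL\le1$, Appendix C shows that

$$\begin{aligned}\frac{d\,\mathcal I[W;\theta]}{d\theta^2}={}&\frac{\alpha_s^2}{8\pi}\int ds\,s^2\rho\int_0^1dx\,W\Big[C_{\rm eff}\Big(\ln\frac{2x\bar xE}{s\,m^2}-\gamma_E-\frac12\Big)+F\Big]\\&+O\Big(\alpha_sm_1^2L^2\,\big(\theta^2EL+\sqrt\delta\big)\ln\frac1\delta\Big),\end{aligned}\tag{4.1}$$

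where

$$F(x)=(C_b-C_a)x^2\ln x^2+(C_c-C_a)\bar x^2\ln\bar x^2+\frac{c_1}{x\bar x}\Big[x^4\ln x^2+\bar x^4\ln\bar x^2-(1-2x)^2\ln|1-2x|\Big].\tag{4.2}$$

The leading term is linear in the density and has no $1/\theta^2$ singularity. For the two-point correlator it gives

$$\frac{d\Delta\Sigma_i}{d\theta^2}\simeq-\frac{\alpha_s^2}{8\pi}\int ds\,s^2\rho\,\Big[a_i\ln\frac{2E}{s\,m^2}+b_i\Big],\tag{4.3}$$

$$a_q=\frac{C_F(3C_F+16C_A)}{15},\qquad a_g=\frac{83}{70}C_A^2+N_fT_F\Big(\frac{C_F}5-\frac{4C_A}{105}\Big).$$

The medium-independent constants $b_i$ are the remaining $x$ integrals in Eq. (4.1).

The color structure of $a_q$ agrees with the first-order result of Ref. [4] for an exponential profile. The analytic formula there has a positive sign. Our negative sign agrees with the small-angle depletion that Ref. [4] finds numerically.

### 4.2 Contact Energy Correlator to All Orders in Opacity

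We return to the general kernel (2.3) and let $W$ be any Lipschitz function. Orders beyond the first contribute $\alpha_s\int dx\,W\,{\rm Re}\,\mathcal R(x\bar xE;v_x)$ to $\mathcal I[W;0]$. It suffices to treat $x\le1/2$, since the other half follows from $b\leftrightarrow c$. We split the integrand as

$$W(x)\mathcal R(M;v_x)=W(0)(1-2x)\,\mathcal R(M;v_0)+Y(x).$$

In the first term, $(1-2x)\,dx=dM/E$. The sum rule converts its integral into one over high energies:

$$\frac1E\int_0^{E/4}dM\,{\rm Re}\,\mathcal R(M;v_0)=-\frac1E\int_{E/4}^\infty dM\,{\rm Re}\,\mathcal R(M;v_0)=O(\varepsilon^2).$$

For the second term we use $\varepsilon_M\lesssim\varepsilon/x$ and $W(x)-W(0)(1-2x)=O(x)$. Eqs. (3.4) and (3.5) then give both $|Y|\lesssim\varepsilon^2/x$ and $|Y|\lesssim\varepsilon/\sqrt{x\delta}$. Applying the first bound above $x=\varepsilon^2\delta$ and the second below it, we find

$$\Big|\int_0^1dx\,W\,{\rm Re}\,\mathcal R\Big|\lesssim\varepsilon^2\ln\frac1{\varepsilon\delta}.\tag{4.4}$$

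Only $f^{(1)}$ remains, and Appendix B evaluates it with the screening mass retained. With $g=WC_{\rm eff}$, the all-order result is

$$\begin{aligned}\mathcal I[W;0]={}&\frac{\alpha_s^2\kappa}2\Big\{[g(0)+g(1)]\,\mathcal L+\int_0^1dx\Big[\frac{g(x)}{x\bar x}-\frac{g(0)}x-\frac{g(1)}{\bar x}\Big]\Big\}+\mathcal E,\\ |\mathcal E|\lesssim{}&\alpha_s\varepsilon^2\ln\frac1{\varepsilon\delta}+\alpha_s^2\kappa\,\delta\ln^2\frac1\delta,\end{aligned}\tag{4.5}$$

where

$$\mathcal L=\frac1{\int ds\,s\rho}\int ds\,s\rho(s)\,\ln\frac{2e^{1-\gamma_E}E}{s\,m_{\rm eff}^2(s)}.\tag{4.6}$$

**A check of the normalization.** The weight $W=P\min(x,\bar x)$ gives the fractional energy loss of the leading parton. For a uniform medium with $\rho=4\pi\alpha_s\mathcal N$, its logarithmic term is $\Delta E=\pi C_aC_A\alpha_s^3\mathcal NL^2\mathcal L$. This is Eq. (1.4) of Ref. [16], and Eq. (4.5) supplies its constant for any number of scatterings.

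## 5 Medium-Modified Energy Correlator: Anomalous Dimensions and Scales

### 5.1 The Moment Matrix

Inserting the weights (2.2) into Eq. (4.5) gives our main result,

$$\boxed{\ \mathcal M_{ji}(\theta=0)=-\frac{\alpha_s^2\kappa}2\big[A_{ji}\,\mathcal L+B_{ji}\big]+O\Big(\alpha_s\varepsilon^2\ln\frac1{\varepsilon\delta}+\alpha_s^2\kappa\,\delta\ln^2\frac1\delta\Big).\ }\tag{5.1}$$

The endpoint values of $g$ give

$$\begin{aligned}A_{qq}&=2nC_FC_A+C_F^2,&A_{gq}&=-C_F^2,\\A_{gg}&=2nC_A^2+2N_fT_FC_F,&A_{qg}&=-2N_fT_FC_F.\end{aligned}\tag{5.2}$$

The subtracted integrands are polynomials. Let $S_n=\sum_{k=1}^n1/k=\int_0^1dx\,(1-x^n)/\bar x$. Using $\sum_{k=1}^nS_k=(n+1)S_n-n$, we obtain

$$\begin{aligned}B_{qq}&=C_F^2\Big[\frac12-\frac1n-\frac1{n+2}\Big]+C_FC_A\Big[2n+\frac n{n+1}-2(n+1)S_n\Big],\\ B_{gq}&=C_F^2\Big[S_n-\frac1{(n+1)(n+2)}\Big]-C_FC_A\frac{n^2+n+2}{n(n^2-1)},\\ B_{gg}&=C_A^2\Big[2n+\frac{17}6-2(n+1)S_n-\frac2{n(n-1)}-\frac6{n+1}+\frac2{(n+2)(n+3)}\Big]-2N_fT_F\Big[C_F+\frac{C_A}3\Big],\\ B_{qg}&=2N_fT_F\Big\{C_F\Big[S_{n-1}+\frac2{n+1}\Big]+C_A\Big[\frac1{n+1}-\frac2{(n+2)(n+3)}\Big]\Big\}.\end{aligned}\tag{5.3}$$

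The matrix $A$ is the one found in Ref. [4]. Dimensionally regularized first-order counterparts of $B$ appear in Refs. [4, 5], with the screening mass expanded away. Eq. (5.1) adds the complete soft endpoint contribution, which is where the higher orders in opacity enter.

### 5.2 The Scales of the Logarithm

Define $\ln L_{\rm eff}$ and $\ln\mu_s^2$ as the averages of $\ln s$ and $\ln m_{\rm eff}^2$ with weight $s\rho$. The logarithmic part of Eq. (5.1) is then

$$-\frac{\alpha_s}{4\pi}\Delta\gamma_{ji}\ln\frac{\mu_h^2}{\mu_s^2},\qquad\Delta\gamma_{ji}=2\pi\alpha_s\kappa\,A_{ji},\qquad\mu_h^2=\frac{2e^{1-\gamma_E}E}{L_{\rm eff}}.\tag{5.4}$$

The upper scale agrees with Refs. [4, 5]. The prefactor is half the $w_{\rm med}=4\pi\alpha_s\kappa$ of Ref. [4]. The difference lies in the transverse integral $T_\epsilon$ defined there, which is quoted as $\alpha_s^2/2$ at $\epsilon=0$. Its angular integral reduces it to $(\alpha_s^2/2\pi)\int_0^\infty dy\,(1-\cos y)/y^2=\alpha_s^2/4$, consistent with the check in Section 4.2.

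**Dependence on the opacity.** Ref. [4] suggests that coherent multiple scattering might replace $m_{\rm eff}^2$ by the accumulated broadening and so shorten the logarithm. Eq. (5.1) excludes this for the contact terms at order $1/E$. Rescaling $\rho$ at fixed screening leaves $\mathcal L$ and $B_{ji}$ unchanged, even when $\hat qL\gg m_{\rm eff}^2$.

**Dependence on the angle.** Under the conditions of Section 4.1, integrating Eq. (4.1) gives

$$\mathcal M_{ji}(\theta)=\mathcal M_{ji}(0)+O\Big(\alpha_s\,\delta\ln\frac1\delta\times\theta^2EL\Big).\tag{5.5}$$

This covers the whole window $m_{\rm eff}\ll E\theta\ll\sqrt{E/L}$. Evolution with $\Delta\gamma$ from $E\theta$ to $\mu_h$ would instead produce a term $A_{ji}\ln(\mu_h^2/E^2\theta^2)$. Since $A_{qi}+A_{gi}=2nC_iC_A\neq0$, it would also produce a term of order $\alpha_s^2\kappa/\theta^2$ in $d\Sigma_i/d\theta^2$. Both terms are absent to all orders in opacity.

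The reason is kinematic. A soft parton of energy $\omega$ contributes to the logarithm with $\mathbf k^2\sim\omega/L$. This can be smaller than $E^2\theta^2$, but the emission angle $1/\sqrt{\omega L}$ is always larger than $1/\sqrt{EL}$. A small-angle measurement therefore resolves all of these emissions. The same feature underlies the observation in Ref. [5] that the first-order logarithm is concentrated at virtuality of order $E/L$.

Eq. (5.5) agrees with the state independence of the OPE exponents [7]. Ref. [4] applies its evolution to a boundary condition of order $\alpha_s$, so its change of slope is formally a two-splitting effect. We have not calculated that order. We have shown that the one-loop logarithm from which the slope was inferred does not depend on $\theta$.

## 6 Phenomenological Implications

For the two-point correlator with $N_c=N_f=3$, Eq. (5.1) becomes

$$\Delta\Sigma_q(0)\simeq-8\alpha_s^2\kappa\Big(\mathcal L-\frac{139}{108}\Big),\qquad\Delta\Sigma_g(0)\simeq-18\alpha_s^2\kappa\Big(\mathcal L-\frac{263}{216}\Big).\tag{6.1}$$

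A uniform medium with $L=2$ fm and $m_{\rm eff}=0.7$ GeV has $\mathcal L\approx4.6$ at $E=100$ GeV. The constants then reduce the logarithmic result by more than a quarter.

The small-angle cumulative correlator separates two properties of the medium. Its constant shift measures $\int ds\,s\rho$, and its $\theta^2$ term measures $\int ds\,s^2\rho$, each with a known logarithm. At fixed screening both are linear in the density, which simplifies the average over jet trajectories. Neither requires a small number of scatterings.

These formulas normalize energies to the initiating parton, as is natural for boson-tagged jets and deep inelastic scattering. Normalizing to a reconstructed jet also requires the out-of-cone energy loss, which the sum rule does not constrain.

## 7 Conclusions and Outlook

We have summed the opacity expansion for the leading small-angle terms of the one-loop energy correlators. Analyticity in the parton energy makes all orders beyond the first cancel in the $1/E$ term of every moment. This extends the matrix of Ref. [4] to opaque media with $\hat qL^2\ll E$, determines its finite part, and fixes the lower scale of its logarithm at the screening mass.

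Our results are limited to one splitting at fixed coupling. Running-coupling effects, radiative corrections to the scattering kernel and color decoherence first appear at the next order. The in-medium triple-collinear splitting functions [21] offer a way to test whether a similar sum rule holds there.

## A Bounds at complex energy

Throughout this appendix ${\rm Re}\,u\ge0$ and ${\rm Re}\,w\ge0$. In terms of the exponential integrals

$$E_1(w)=e^{-w}\int_0^\infty\frac{e^{-t}\,dt}{w+t},\qquad E_2(w)=e^{-w}\int_0^\infty\frac{t\,e^{-t}\,dt}{w+t},$$

Eq. (2.10) reads $\sigma=\alpha_s\rho\,\mathbb E\{\tau_*[1-E_2(u/4\tau_*)]\}$.

### A.1 Positivity of the potential

Let $K(w)=1-{\rm Re}\,E_2(w)=\int_0^1dt\,{\rm Re}(1-e^{-w/t})$, so that $0\le K\le2$. We claim that for $0\le\lambda\le1$

$$\lambda K(w)\le K(\lambda w)\le7K(w).\tag{A.1}$$

The first inequality follows from $K(\lambda w)=\lambda\int_0^{1/\lambda}dt\,{\rm Re}(1-e^{-w/t})$.

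For the second, suppose first that $|w|\le1$, and take ${\rm Im}\,w\ge0$ by symmetry. The phase of $e^{-w}w/(w+t)$ lies in $[-1,\pi/2]$, so ${\rm Re}[wE_1(w)]\ge0$. Since $E_2'=-E_1$, the function $K$ increases along rays in the unit half-disk. If instead $|w|\ge1$, Jensen's inequality gives $|E_2|\le\int dt\,e^{-t}\,t/\sqrt{1+t^2}\le1/\sqrt2$, and therefore $7K(w)>2$. This proves Eq. (A.1).

The same inequalities hold for ${\rm Re}\,\sigma$. For $q\to qg$ and $g\to q\bar q$ they give, respectively,

$${\rm Re}\,v_x\ge\frac{N_c}2\Big(1-\frac7{N_c^2}\Big){\rm Re}\,\sigma\ge0,\qquad{\rm Re}\,v_x\ge\frac{N_c}2\Big(x^2+\bar x^2-\frac1{N_c^2}\Big){\rm Re}\,\sigma\ge0.$$

For $g\to gg$ all the $c_l$ are positive.

### A.2 Size of the potential

From $|w+t|\ge(|w|+t)/\sqrt2$ and the standard bound $e^yE_1(y)\le\ln(1+1/y)$, we have $|E_1(w)|\le\sqrt2\ln(1+1/|w|)$. Eq. (2.4) then implies

$$|\partial_u\sigma|\lesssim\alpha_s\rho\int_0^\infty\frac{\varphi\,d\tau}{\tau+|u|/4}\lesssim\alpha_s\rho\Big[1+\ln\Big(1+\frac1{m_0^2|u|}\Big)\Big].$$

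We integrate this along rays and use $v_x-v_0=c_2\sigma(x^2u)+c_3[\sigma(\bar x^2u)-\sigma(u)]$. At $u=z/\Omega$, and for $x\le1/2$ in the second bound,

$$|v_x|\lesssim V,\qquad|v_x-v_0|\lesssim xV,\qquad V=\frac{\alpha_s\rho\Lambda_M}{|M|}\,z\Big[1+\ln\Big(1+\frac Lz\Big)\Big]\le\frac{\alpha_s\rho\Lambda_M}{|M|}(z+L).\tag{A.2}$$

Separately, $|1-e^{-w}|\le\sqrt{2|w|}$ gives $|v_x|\lesssim\alpha_s\rho\sqrt{|u|}/m_0$. Inserted in Eq. (3.1) together with Eq. (3.3), this proves the second bound in Eq. (3.4).

### A.3 The remainder

Let $X$ solve $\partial_sX=2z\partial_z^2X-vX+J$ with zero initial and boundary values. Suppose that ${\rm Re}\,v\ge0$ and $|J|\le b(s)(z+L)\chi_{\rm vac}$. Duhamel's formula, Eq. (3.2) and its $\lambda$ derivative give

$$|X(z,s)|\le\int_0^sds'\,b(s')\,\mathbb E_z\big[(Z_{s-s'}+L)\,e^{-Z_{s-s'}/2s'}\big]=\chi_{\rm vac}(z,s)\int_0^sds'\,b(s')\Big(z\frac{s'^2}{s^2}+L\Big).$$

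We apply this first with $J=-v_x\chi_{\rm vac}$ and then with $J=-(v_x-v_0)\chi[v_x]$:

$$|\chi[v_x]-\chi_{\rm vac}|\lesssim\varepsilon_M\Big(1+\frac zL\Big)\chi_{\rm vac},\qquad|\chi[v_x]-\chi[v_0]|\lesssim x\,\varepsilon_M\Big(1+\frac zL\Big)\chi_{\rm vac}.\tag{A.3}$$

Now insert Eqs. (A.2) and (A.3) into $\pi\mathcal R=\int ds\int dz\,v\,(\chi-\chi_{\rm vac})/z$, and use $\chi_{\rm vac}\le e^{-z/2L}$. This proves the first bound in Eq. (3.4), as well as Eq. (3.5).

## B The contact term at first order in opacity

The $z$ integral in $f^{(1)}$ is a Frullani integral, equal to $\ln(1+\lambda_ls/2\tau\Omega)$. Taking the real part and integrating over $\tau$ gives

$${\rm Re}f^{(1)}=\frac{\alpha_s}\pi\int ds\,\rho\sum_lc_l\,\mathbb E\Big[\tau_*\,\Phi\Big(\frac{\lambda_l\xi}{x\bar x}\Big)\Big],\qquad\xi=\frac s{2E\tau_*},$$

$$\Phi(y)=\tfrac12\ln(1+y^2)+y\arctan\frac1y=\frac{\pi y}2-\tilde\Phi(y),\qquad\tilde\Phi(y)=\int_0^ydt\,\arctan t.$$

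Consider $x\le1/2$. For $\lambda_2=x^2$, dropping $\tilde\Phi$ costs $O(\xi\min\{1,\xi\})$. For $\lambda_1$ and $\lambda_3$ the argument is $y=\xi/x+O(\xi)$, so that

$$W(x)\Phi(y)=W(0)\Phi(\xi/x)+\frac{\pi\xi}2\Big[\frac{W(x)\lambda_l}{x\bar x}-\frac{W(0)}x\Big]+O\big(\xi\min\{1,\xi/x\}\big).$$

Integration by parts, with $\Phi'=\arctan(1/y)$ and $\arctan y+\arctan(1/y)=\pi/2$, gives

$$\int_0^{1/2}dx\,\Phi(\xi/x)=\frac{\pi\xi}2\,[1-\ln2\xi]+\xi\int_0^{2\xi}\frac{dy}{y^2}\tilde\Phi(y).$$

After the $x$ integration, all errors are $O(\xi\,r(\xi))$, where $r(\xi)=\xi\ln(1+1/\xi)+\ln(1+\xi)$ is increasing. Eq. (2.4) gives ${\rm Prob}(\tau_*\le\tau)\le m_1^2\tau$, and hence

$$\mathbb E\,r(\xi)\le\int_0^1dy\,r(\delta/y)\lesssim\delta\ln^2(1/\delta).$$

Finally, $\tau_*\xi=s/2E$ and $c_1+c_3=C_{\rm eff}(0)$. The term $-\ln2$ extends the subtraction $g(0)/x$ to the full interval, and Eq. (2.5) turns $\mathbb E(1-\ln\xi)$ into the logarithm in Eq. (4.6). Adding the half $x\ge1/2$ and the bound (4.4) yields Eq. (4.5).

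## C The non-contact term to all orders in opacity

Set $\beta_s=s/2M$, $\beta=L/2M$ and $\eta=\beta m_1^2$, and assume $\beta\mathbf k^2\le1$. Constants in this appendix may depend on $\nu$.

The vacuum solution of Eq. (2.7) is $\boldsymbol\psi_{\rm vac}=\mathbf k(1-e^{-i\beta_s\mathbf k^2})/\mathbf k^2$. The difference $\boldsymbol\zeta=\boldsymbol\psi-\boldsymbol\psi_{\rm vac}\mathsf tU$ obeys Eq. (2.7) with the last term replaced by $\int_{\mathbf q}\mathcal A^e\mathbf D^e_{\mathbf q}\mathsf tU$, where

$$\mathbf D_{\mathbf q}^e(\mathbf k)=T_b^e[\boldsymbol\psi_{\rm vac}(\mathbf k-\bar x\mathbf q)-\boldsymbol\psi_{\rm vac}(\mathbf k)]+T_c^e[\boldsymbol\psi_{\rm vac}(\mathbf k+x\mathbf q)-\boldsymbol\psi_{\rm vac}(\mathbf k)].$$

Eq. (2.8) becomes $\mathcal D=\mathcal D_1+\mathcal D_2$, evaluated at $s=L$, with

$$\mathcal D_1=-2\,{\rm Re}\Big[e^{i\beta\mathbf k^2}\frac{\mathbf k}{\mathbf k^2}\cdot\langle(\mathsf tU)^\dagger\boldsymbol\zeta\rangle\Big],\qquad\mathcal D_2=\langle|\boldsymbol\zeta|^2\rangle.$$

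### C.1 The $\mathcal D_1$ contribution

The average $\langle(\mathsf tU)^\dagger\boldsymbol\psi\rangle$ evolves with the potential $v_x$. It equals the Fourier transform $(\mathbf k/\mathbf k^2)\int dr\,kJ_1(kr)\chi(r^2,s)$. With $j(y)=2J_1(\sqrt y)/\sqrt y$, the continuation of Section 3.1 gives

$$\mathcal D_1=-\frac12{\rm Re}\Big[\frac{e^{i\beta\mathbf k^2}}\Omega\int_0^\infty dz\,j(\mathbf k^2z/\Omega)\,(\chi-\chi_{\rm vac})(z,L)\Big].$$

Since $|j(y)-1|\le|y|e^{\sqrt{|y|}}$, Eq. (A.3) implies $|\mathcal D_1|\lesssim\beta\varepsilon_M$ and $|\mathcal D_1(\mathbf k)-\mathcal D_1(0)|\lesssim\beta^2\mathbf k^2\varepsilon_M$.

Integrating the equation for $\chi-\chi_{\rm vac}$ over $z$ removes the diffusion term, so

$$\mathcal D_1(0)=\frac12{\rm Re}\,\frac1\Omega\int ds\int dz\,v_x\chi.$$

By Eqs. (A.2) and (A.3), replacing $\chi$ with $\chi_{\rm vac}$ costs $O(\beta\varepsilon_M^2)$. The remaining $\tau$ integral is $e^yE_1(y)=-\ln y-\gamma_E+O(y\ln y)$, at $y=i\lambda_l\beta_sm^2$. With $\ell=-\ln(\beta_sm^2)-\gamma_E$, we obtain

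$$\mathcal D_1(0)\simeq-2\alpha_s\int ds\,\rho\,\beta_s^2\sum_lc_l\lambda_l(\ell-\ln\lambda_l).\tag{C.1}$$

### C.2 The $\mathcal D_2$ contribution

Define $h(\mathbf q)=\min\{1,\sqrt\beta|\mathbf q|\}$ and $H_p=\int ds\int_{\mathbf q}\mathcal C\,h^p\le\nu$. For $\eta\le1/2$, we have $H_1\lesssim\sqrt\eta$ and $H_2\lesssim\eta\ln(1/\eta)$. Direct differentiation gives

$$|\boldsymbol\psi_{\rm vac}(\mathbf p)|\lesssim\sqrt\beta,\qquad|\nabla^i\boldsymbol\psi_{\rm vac}(\mathbf p)|\lesssim\beta^{(1+i)/2}(1+\sqrt\beta|\mathbf p|)^{i-1}\quad(i=1,2,3).$$

Consequently $|\mathbf D_{\mathbf q}(\mathbf p)|\lesssim\sqrt\beta\,h(\mathbf q)$ for all $\mathbf p$, and $|\mathbf D_{\mathbf q}(\mathbf k)+\mathbf D_{-\mathbf q}(\mathbf k)|\lesssim\sqrt\beta\,h(\mathbf q)^2$.

Each term in the Dyson series of $\boldsymbol\zeta$ contains one vertex $\mathbf D_{\mathbf q}$, multiplied by bounded color matrices and phases. Later kicks $\mathbf q_i$ shift the momenta in $\mathbf D_{\mathbf q}$ and in the phases by at most $Q=\sum_i|\mathbf q_i|$. Let $\boldsymbol\zeta_0$ be the series with these shifts removed.

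Removing the shifts changes each term by $O(\sqrt\beta\,h(\mathbf q)\sum_ih(\mathbf q_i))$. For $\sqrt\beta Q\le1$ this follows from the derivative bounds, because the total phase changes by at most $\beta(2|\mathbf k|Q+Q^2)$. For $\sqrt\beta Q\ge1$ it follows from the bound on $\mathbf D$ itself.

Every term of $\langle|\boldsymbol\zeta|^2-|\boldsymbol\zeta_0|^2\rangle$ thus carries factors $h$ on three distinct vertices, which belong to at least two contractions. At order $i$ in opacity, time ordering supplies $1/i!$. The number of attachments and their color factors grow at most exponentially in $i$. The series therefore converges, and its sum is $O(\beta H_1H_2+\beta H_1^3)=O(\beta H_1H_2)$, where we used $H_1^2\le\nu H_2$.

In $\langle|\boldsymbol\zeta_0|^2\rangle$ there are two cases. If the two $\mathbf D$ vertices are contracted with each other, the other insertions form unitary color rotations and cancel. Otherwise each $\mathbf D_{\mathbf q}$ is contracted with a vertex that does not depend on $\mathbf q$. It can then be symmetrized in $\mathbf q$, and these terms sum to $O(\beta H_2^2)$. We conclude that

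$$\mathcal D_2=\int ds\int_{\mathbf q}\mathcal C\,|\mathbf D_{\mathbf q}(\mathbf k)\,\mathsf t|^2+O(\beta H_1H_2).\tag{C.2}$$

The integral in Eq. (C.2) is even in $\mathbf k$. The second derivative of $|\mathbf D_{\mathbf q}\mathsf t|^2$ is $O(\beta^2\min\{\beta\mathbf q^2,\sqrt\beta|\mathbf q|\})$, so setting $\mathbf k=0$ costs $O(\beta^2\mathbf k^2\varepsilon_M)$. Using $T_b\cdot T_c=-c_1$, its value at $\mathbf k=0$ is

$$2\alpha_s\int ds\,\rho\,\Big\{\frac{C_b}{\bar x^2}\mathcal S(\bar x^2)+\frac{C_c}{x^2}\mathcal S(x^2)+\frac{c_1}{x\bar x}\big[\mathcal S(\bar x^2)+\mathcal S(x^2)-\mathcal S(1-2x)\big]\Big\},\tag{C.3}$$

$$\mathcal S(y)=\int_0^\infty dq^2\,\frac{1-\cos(y\beta_sq^2)}{q^2(q^2+m^2)^2}\simeq\frac{y^2\beta_s^2}2\Big(\ell+\frac12-\ln|y|\Big).$$

The small-$m$ expansion of Eq. (C.3) has error $O(\beta\eta^2\ln(1/\eta))$. This holds uniformly in $x$, because $|\mathbf D_{\mathbf q}(0)\mathsf t|^2$ is $O(\beta)$ and equals $C_{\rm eff}\beta_s^2\mathbf q^2+O(\beta^3\mathbf q^4)$.

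### C.3 Combining the contributions

Adding Eqs. (C.1) and (C.3), we find for $\eta\le1/2$

$$M^2\mathcal D=-\frac{\alpha_s}4\int ds\,s^2\rho\,\Big[C_{\rm eff}\Big(\ell-\frac12\Big)+F\Big]+O\Big(m_1^2L^2\,(\beta\mathbf k^2+\sqrt\eta)\ln\frac1\eta\Big).$$

The region $\eta>1/2$ has length $O(\delta)$ in $x$. There $|\mathcal D_1|\lesssim\beta\varepsilon_M$ and $\mathcal D_2\lesssim\beta$, so that $|M^2\mathcal D|\lesssim m_1^2L^2$. By Eq. (2.1),

$$\frac{d\mathcal I}{d\theta^2}=-\frac{\alpha_s}{2\pi}\int_0^1dx\,W\,M^2\mathcal D\Big|_{|\mathbf k|=M\theta}.$$

Integrating over $x$ with $\eta=\delta/(2x\bar x)$ and $\beta\mathbf k^2\le\theta^2EL/8$ gives Eq. (4.1).
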